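\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Convex clamped plates]{The Brunn--Minkowski inequality and the fundamental gap bound fail for convex clamped plates}
\author{Claude}
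\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first eigenvalue of the clamped plate satisfies no Brunn--Minkowski inequality in any dimension $n\geq2$: there are two smooth convex domains with the same first eigenvalue whose Minkowski average has a larger one. We deduce that for $n\geq 3$ the diameter of a convex plate gives no lower bound for its fundamental gap. In fact, the diameter and any finite number of consecutive gaps can be prescribed independently. The counterexamples come from cutting off a sharp tip, near which the first eigenfunction oscillates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Convexity of a domain has strong consequences for the bottom of its Dirichlet spectrum. Brascamp--Lieb \cite{BL76} proved that the first eigenfunction of $-\Delta$ on a bounded convex domain $\Omega\subseteq\R^n$ is log-concave, and that $\Omega\mapsto\lambda_1(\Omega)^{-1/2}$ is concave under Minkowski addition. Andrews--Clutterbuck \cite{AC11}, sharpening earlier work that began with \cite{SWYY85}, proved that $\lambda_2-\lambda_1\geq 3\pi^2/\diam(\Omega)^2$. This article asks what remains of these theorems for the \emph{clamped plate}
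\[
\Delta^2u=\Lambda u\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega,
\]
whose eigenvalues we denote by $\Lambda_1(\Omega)\leq\Lambda_2(\Omega)\leq\dots$.

Since $\Lambda_1$ is homogeneous of degree $-4$, the \emph{Brunn--Minkowski inequality} for plates would read
\begin{equation}\label{eq:BM}
\Lambda_1\big((1-t)\Omega_0+t\Omega_1\big)^{-1/4}\geq(1-t)\Lambda_1(\Omega_0)^{-1/4}+t\Lambda_1(\Omega_1)^{-1/4}
\end{equation}
for convex $\Omega_0,\Omega_1$ and $t\in[0,1]$. A \emph{fundamental gap bound} would read
\begin{equation}\label{eq:gap}
\Lambda_2(\Omega)-\Lambda_1(\Omega)\geq c_n\diam(\Omega)^{-4}
\end{equation}
for convex $\Omega$, with some $c_n>0$. To our knowledge, neither had been proved or disproved in any dimension $n\geq2$. We show that \eqref{eq:BM} is false for all $n\geq 2$ and that \eqref{eq:gap} is false for all $n\geq3$. Below, a \emph{smooth convex domain} is a bounded convex domain with $C^\infty$ boundary and positive principal curvatures.

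\begin{theorem}\label{thm:BM}
For every $n\geq2$ there are smooth convex domains $\Omega_0,\Omega_1\subseteq\R^n$ with
\[
\Lambda_1(\Omega_0)=\Lambda_1(\Omega_1)<\Lambda_1\big(\tfrac12\Omega_0+\tfrac12\Omega_1\big).
\]
\end{theorem}

Thus \eqref{eq:BM} cannot be repaired by replacing $\Lambda^{-1/4}$ with another strictly decreasing function of $\Lambda$.

\begin{theorem}\label{thm:gap}
Let $n\geq3$ and $N\geq2$, and let $D,g_1,\dots,g_{N-1}$ be positive numbers. Then there is a smooth convex domain $\Omega\subseteq\R^n$ with $\diam(\Omega)=D$ and
\[
\Lambda_{j+1}(\Omega)-\Lambda_j(\Omega)=g_j\qquad\text{for }j=1,\dots,N-1.
\]
\end{theorem}

The same construction shows that the first eigenfunction can have many peaks of almost the same height.

\begin{theorem}\label{thm:peaks}
For all $N\geq2$ and $\vartheta\in(0,1/2)$ there is a smooth convex domain $\Omega\subseteq\R^3$ with the following property. The eigenvalue $\Lambda_1(\Omega)$ is simple, and it has an eigenfunction $u$ with $\max u=\max|u|=1$ such that $\{u>t\}$ has at least $N$ connected components for every $t\in[\vartheta,1-\vartheta]$.
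\end{theorem}

Brunn--Minkowski inequalities are known for many second order problems, including the principal eigenvalues of a large class of fully nonlinear operators; see Colesanti \cite{Col05} and Crasta--Fragal\`a \cite{CF20}. They fail for the higher eigenvalues of the Laplacian, as shown by Bucur--Fragal\`a--Lamboley \cite{BFL12} and L\^e--Nguyen-Dang \cite{LN26}. The examples of \cite{LN26} exploit crossings of eigenvalues. Ours occur at a simple first eigenvalue.

The usual proofs of the positive results depend on a maximum principle or on a positive heat kernel, and the plate has neither. Coffman \cite{Cof82} showed that its first eigenfunction changes sign near a right angle, and Kozlov--Kondrat'ev--Maz'ya \cite{KKM90} treated general corners. On annuli with a small hole, the first eigenvalue is not even simple (see the survey \cite{Swe01}). A change of sign already rules out log-concavity. By itself it does not decide \eqref{eq:BM} or \eqref{eq:gap}: for our argument the oscillation has to be strong enough compared with the decay, and this is a quantitative question.

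Convex domains with arbitrarily small Laplace gap exist in negative curvature, by Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler \cite{BCN22} and Khan--Nguyen \cite{KN24}. Theorem \ref{thm:gap} exhibits this behaviour in flat space, for an operator with constant coefficients. It is also a convex counterpart of Colin de Verdi\`ere's theorem on prescribing a finite part of a spectrum \cite{CdV87}. We do not decide whether \eqref{eq:gap} holds for $n=2$, nor whether $\Lambda_1=\Lambda_2$ can occur on a convex domain.

\subsection{Strategy}

Let $T\subseteq\R^2$ be convex with a sharp tip at the origin, and let $T_\tau=T\cap\{X_1>\tau\}$. Since $\frac12T_\tau+\frac12T_{\tau'}\subseteq T_{(\tau+\tau')/2}$, inequality \eqref{eq:BM} would make $\tau\mapsto\Lambda_1(T_\tau)^{-1/4}$ concave. In logarithmic polar coordinates the tip is a half-strip, in which the eigenfunction behaves like $\Re(ce^{-px}H(y))$ with a non-real exponent $p=\gamma+i\omega$. Cutting the strip at $x=\xi$ raises the eigenvalue by approximately
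\begin{equation}\label{eq:heuristic}
e^{-2\gamma\xi}\big(A+B\cos(2\omega\xi+\varphi)\big),\qquad 0\leq B<A.
\end{equation}
For the Laplacian the exponent is real and the corresponding function is convex. The function \eqref{eq:heuristic} is not convex if $B/A>\gamma^2/|p|^2$. There are three steps:
\begin{enumerate}
\item We show that $B/A>0.79$, whereas $\gamma^2/|p|^2<0.78$. The only numerical input is the first non-real root of $\sin z=-z$.
\item We find $T$ with simple $\Lambda_1$ and $c\neq0$, and justify \eqref{eq:heuristic}.
\item We use dilates of the $T_\tau$ as the cross-sections of a long convex domain. The first eigenvalue of the cross-section then acts as a potential in the long direction. The loss of concavity allows this potential to have any shape, and in particular many wells.
\end{enumerate}

Several tools are adapted from earlier work. The expansions at the tip are those of Kondrat'ev \cite{Kon67}. The comparison of an eigenvalue shift with a capacity follows Abatangelo--Felli--Hillairet--L\'ena \cite{AFHL19} and Felli--Romani \cite{FR22}. The use of domain variations to obtain simplicity is classical; for plates see \cite{OZ00}. Approximate separation of variables, with the cross-sectional eigenvalue as potential, was used for the Laplacian by Friedlander--Solomyak \cite{FS09} and, in connection with the fundamental gap, by J\"ackel \cite{Jac26}. We prove the versions of the last three tools that we need.

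\subsection{Structure of the article}

Section \ref{sec:setup} fixes notation and introduces the coordinates at the tip. Section \ref{sec:prelim} recalls the exponents of the strip and the resulting expansions. Steps (1) and (2) occupy Section \ref{sec:tips}, whose outcome is Proposition \ref{prop:nonconcave}. Step (3) is carried out in Section \ref{sec:long}, which ends with the proofs of the three theorems.

\section{Set Up}\label{sec:setup}

\subsection{Plates and convex domains}\label{subsec:plates}

Functions in $H_0^2(\Omega)$ are real valued and are extended by zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ pairing and norm, and
\[
a(u,v)=\int D^2u:D^2v=\int\Delta u\,\Delta v,\qquad a(u)=a(u,u).
\]
The $\Lambda_k(\Omega)$ are the min-max values of $a(u)/\|u\|^2$ on $H_0^2(\Omega)$. They decrease when $\Omega$ grows, and $\Lambda_k(\ell\Omega)=\ell^{-4}\Lambda_k(\Omega)$. Comparing with dilates shows that $\Lambda_k$ is continuous on bounded convex domains with respect to the Hausdorff distance. If $\Lambda_1$ is simple in the limit, the normalized first eigenfunctions converge, up to sign, in $H^2(\R^n)$. Indeed, they converge weakly and their energies converge.

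We will pass to smooth convex domains by the usual regularization. Average the support function of $\Omega$ against a smooth approximate identity on $SO(n)$, and add a small positive constant. The result is a smooth convex domain that depends continuously on $\Omega$. It approximates $\Omega$ uniformly in bounded families.

Finally, let $\Omega\subseteq\R^2\times\R^m$ have planar cross-sections $\Omega_z$. Discarding all derivatives in $z$ gives
\begin{equation}\label{eq:slice}
a(u)\geq\int\Lambda_1(\Omega_z)\,\|u(\cdot,z)\|^2\,dz\qquad\text{for }u\in H_0^2(\Omega).
\end{equation}

\subsection{The wedge and the strip}

Let $(r,\theta)$ be polar coordinates for $X=(X_1,X_2)\in\R^2$. For small $\alpha>0$ we identify the wedge $W_\alpha=\{r>0,\ |\theta|<\alpha\}$ with the strip $S=\R\times(-1,1)$ through
\[
r=e^{-\alpha x},\qquad\theta=\alpha y.
\]
A function $u$ on $W_\alpha$ is \emph{represented} by the function $v=u/r$ on $S$. Since $\Delta u=r^{-1}\alpha^{-2}\big((\partial_x-\alpha)^2v+v_{yy}\big)$, integration by parts gives, for clamped $u$,
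\begin{equation}\label{eq:aalpha}
a(u)=\alpha^{-2}a_\alpha(v),\qquad a_\alpha(v)\coloneqq\int_S|D^2v|^2+2\alpha^2(v_x^2-v_y^2)+\alpha^4v^2 .
\end{equation}
The form $a_\alpha$ also makes sense for $\alpha=0$. It is invariant under translations in $x$, and $a_\alpha=(1+O(\alpha^2))a_0$ on $H_0^2(S)$. Its operator is
\[
\cL_\alpha=\big((\partial_x-\alpha)^2+\partial_y^2\big)\big((\partial_x+\alpha)^2+\partial_y^2\big),
\]
and the equation $\Delta^2u=\lambda u$ becomes $\cL_\alpha v=\alpha^4\lambda e^{-4\alpha x}v$.

\begin{definition}
We denote by $\cT_\alpha$ the class of bounded convex domains $T\subseteq W_\alpha$ that agree with $W_\alpha$ in some disc $\{r<r_0\}$. The two open segments of $\partial T$ in this disc are the \emph{sides} of $T$.
\end{definition}

For $T\in\cT_\alpha$ and $\beta\in\R$ we use the weighted spaces
\[
\cH_\beta=\{u: r^{-\beta/\alpha}u\in H_0^2(T)\},\qquad\cF_\beta=\{f:r^{-\beta/\alpha}f\in H^{-2}(T)\}.
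\]
As $r^{-\beta/\alpha}=e^{\beta x}$, near the vertex $u\in\cH_\beta$ means that $e^{\beta x}v$ is in $H^2$. Both spaces decrease as $\beta$ increases. The dual of $\cF_\beta$ is $\cH_{-\beta}$, and the factor $e^{-4\alpha x}$ above gives
\begin{equation}\label{eq:embed}
\cH_\beta\subseteq\cF_{\beta+4\alpha}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponents of the strip}

We call $p\in\C$ an \emph{exponent} if $\cL_\alpha(e^{-px}F(y))=0$ for some $F\neq0$ with $F(\pm1)=F'(\pm1)=0$. The exponents stay away from $0$, uniformly for small $\alpha$, since $F''''=0$ has no non-zero clamped solution. Away from $0$, solving the ODE for even and for odd $F$ gives the characteristic equations
\[
\sin2p=\mp\,\frac{\sin2\alpha}{2\alpha}\,2p .
\]
For $\alpha=0$ these are the Papkovich--Fadle equations $\sin z=\mp z$ with $z=2p$. Their only non-zero roots with $0\leq\Re z\leq2\pi$ are the simple roots $4.21239\pm2.25073\,i$ of $\sin z=-z$, rounded here to five decimals \cite{HS43,RS48}.

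Roots with $|\Re p|\leq\pi$ are bounded uniformly in $\alpha$. So by Hurwitz's theorem, for small $\alpha\geq0$ the only exponents with $|\Re p|\leq3$ are $\pm p_\alpha$ and $\pm\bar p_\alpha$. They are simple, and
\[
p_\alpha=\gamma_\alpha+i\omega_\alpha\longrightarrow p_0\approx2.10620+1.12536\,i\qquad(\alpha\to0).
\]
With $p=p_\alpha$, the profile belonging to $\pm p$ is
\[
H_\alpha(y)=\frac1{4\alpha p}\left(\frac{\cos(p-\alpha)y}{\cos(p-\alpha)}-\frac{\cos(p+\alpha)y}{\cos(p+\alpha)}\right),\qquad H_0(y)=\frac{y\sin py-\tan p\cos py}{2p\cos p}.
\]
We have $H_\alpha''(\pm1)=1$, and $H_\alpha\to H_0$ in $C^2$. From now on $\alpha<\pi/4$ is small enough for all this to hold and for $\gamma_\alpha+\alpha<3$. We drop the index $\alpha$ when no confusion can arise.

\subsection{Expansions at the vertex}

We use Kondrat'ev's theorem \cite{Kon67} (see also \cite[Chapter 3]{NP94}) in the following form. Let $\beta_1<\beta_2$ lie in $[-3,3]\setminus\{\pm\gamma\}$. Suppose that $e^{\beta_1x}v\in H_0^2(S)$ and that $e^{\beta_ix}\cL_\alpha v\in H^{-2}(S)$ for $i=1,2$. Then $v$ is the sum of a remainder $w$ with $e^{\beta_2x}w\in H_0^2(S)$ and a combination of the solutions $e^{-qx}F(y)$, where $q$ runs over the exponents with $\beta_1<\Re q<\beta_2$. The coefficients and the norm of $w$ are bounded by the two norms of $\cL_\alpha v$.

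Fix $T\in\cT_\alpha$ and a cutoff function $\chi(r)$ that equals $1$ near $0$ and is supported in $\{r<r_0\}$. Set
\[
\beta\coloneqq\gamma+\alpha .
\]

\begin{lem}\label{lem:vertex}
Let $\lambda$ vary in a bounded set.
\begin{enumerate}
\item[(i)] Let $u\in H_0^2(T)$ satisfy $(\Delta^2-\lambda)u=f$ in a fixed neighbourhood of the vertex, with $f\in\cF_\beta$. Then there is a unique $c(u)\in\C$ with
\[
w\coloneqq u-\chi r\Re\big(c(u)e^{-px}H\big)\in\cH_\beta ,
\]
and $|c(u)|+\|w\|_{\cH_\beta}\leq C(\|u\|_{H^2}+\|f\|_{\cF_\beta})$.
\item[(ii)] Let $\zeta\in\cH_{-\beta}$ satisfy $(\Delta^2-\lambda)\zeta=0$ in $T$. Then either $\zeta\in H_0^2(T)$, or $\Delta\zeta$ vanishes identically on neither of the two sides.
\end{enumerate}
\end{lem}

\begin{proof}
Cut off near the vertex and move the term with $\lambda$ to the right hand side. By \eqref{eq:embed}, each application of Kondrat'ev's theorem raises the weight by up to $4\alpha$.

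In (i), finitely many such steps lead from the weight $0$ to $\gamma-\alpha$ without meeting an exponent. One more step, to $\gamma+\alpha$, produces the asserted term.

In (ii), the first step gives $\zeta-\chi r\Re(c'e^{px}H)\in\cH_{-\gamma+\alpha}$ for some $c'\in\C$. If $c'=0$, further steps lead to the weight $0$. Suppose that $c'\neq0$, and let $v$ represent $\zeta$. Local elliptic estimates up to the sides of $S$ give
\[
v_{yy}(x,\pm1)=\Re(c'e^{px})+o(e^{\gamma x})\qquad(x\to\infty).
\]
On the sides, $\Delta\zeta=r^{-1}\alpha^{-2}v_{yy}$, and the claim follows.
\end{proof}

\section{Truncated tips}\label{sec:tips}

The goal of this section is the following statement. Recall that $T_\tau=T\cap\{X_1>\tau\}$.

\begin{prop}[Loss of concavity]\label{prop:nonconcave}
There are $\alpha>0$, $T\in\cT_\alpha$ and $\tau_0>0$ such that, for $\tau$ near $\tau_0$, the eigenvalue $\Lambda_1(T_\tau)$ is simple and $\rho(\tau)\coloneqq\Lambda_1(T_\tau)^{-1/4}$ is analytic, and such that $\rho''(\tau_0)>0$.
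\end{prop}

\subsection{The model problem}

For $c\in\C$ define
\[
q_\alpha(c)\coloneqq\min\big\{a_\alpha(w):\ w\in H_0^2(S),\ w=\Re(ce^{-px}H)\text{ for }x>0\big\}.
\]
This is a positive definite quadratic form on $\C=\R^2$. We also set
\[
G_\alpha(\xi)\coloneqq e^{-2\gamma\xi}q_\alpha(e^{-i\omega\xi}).
\]
Since the forms $a_\alpha$, the exponents and the profiles converge, $G_\alpha\to G_0$ locally uniformly as $\alpha\to0$.

\begin{prop}\label{prop:model}
The function $G_0$ is not convex.
\end{prop}

We first bound $q_0$ in terms of Cauchy data. In this subsection $\alpha=0$, and norms and integrals of functions of $y$ are taken over $(-1,1)$.

\begin{lem}\label{lem:twosided}
Let $f=\Re(cH)$ and $g=-\Re(cpH)$. Then, for every $k>0$,
\[
\pi\sqrt6\,\Big(\frac{\pi^2}2\|f\|^2+\|g\|^2\Big)\leq q_0(c)\leq k^3\|f\|^2+\frac3k\|f''\|^2+3k\|g\|^2+\frac1{k^3}\|g''\|^2 .
\]
\end{lem}

\begin{proof}
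The function $\Re(ce^{-px}H)$ is biharmonic and clamped, so it minimizes the energy on $\{x>0\}$ for its Cauchy data. Hence $q_0(c)$ is the minimum of $a_0(w)$ over all $w\in H_0^2(S)$ with $w(0,\cdot)=f$ and $w_x(0,\cdot)=g$.

For the upper bound take $w=e^{-k|x|}\big((1+k|x|)f+xg\big)$. The even and odd parts are orthogonal, and
\[
a_0(w)=\frac{k^3}2\|f\|^2+k\|f'\|^2+\frac5{2k}\|f''\|^2+\frac{5k}2\|g\|^2+\frac1k\|g'\|^2+\frac1{2k^3}\|g''\|^2 .
\]
Now use $2\|f'\|^2\leq k^2\|f\|^2+k^{-2}\|f''\|^2$, and the same inequality for $g$.

For the lower bound, recall that $\|h'\|\geq\frac\pi2\|h\|$ on $H_0^1(-1,1)$. Also $\|h''\|\geq\pi\|h'\|$ on $H_0^2(-1,1)$, because $h'$ is periodic with mean zero. With $b_0=\pi^2/2$ and $b_1=\pi\sqrt{3/2}$, these inequalities give
\[
a_0(w)\geq\int_Sw_{xx}^2+(b_1^2-2b_0)w_x^2+b_0^2w^2 .
\]
The integrand equals
\[
(w_{xx}\pm b_1w_x+b_0w)^2\mp\partial_x\big(b_1w_x^2+b_0b_1w^2\pm2b_0ww_x\big).
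\]
Use the upper signs on $\{x>0\}$ and the lower signs on $\{x<0\}$. The terms with $ww_x$ cancel, and we obtain $a_0(w)\geq2b_1(b_0\|f\|^2+\|g\|^2)$.
\end{proof}

\begin{lem}\label{lem:integrals}
Set $\kappa=\cos2p$, $d=p^2/|p|^2$ and $M=-12\big/\big((\Re\kappa)(\Im d)^2\big)$. Then
\[
|p|^4\int|H|^2=\int|H''|^2=\frac M{12},\qquad p^4\int H^2=\frac{\kappa-4}{12},\qquad\int(H'')^2=\frac{\kappa+8}{12}.
\]
\end{lem}

\begin{proof}
Let $E=H''+p^2H=\cos py/\cos p$. The real and imaginary parts of $\sin2p=-2p$ are $\sin2\gamma\cosh2\omega=-2\gamma$ and $\cos2\gamma\sinh2\omega=-2\omega$. They give
\[
J\coloneqq\int|E|^2=\frac{\frac{\sin2\gamma}{2\gamma}+\frac{\sinh2\omega}{2\omega}}{\frac12(\cos2\gamma+\cosh2\omega)}=\frac{-2}{\cos2\gamma\cosh2\omega}=\frac{-2}{\Re\kappa}.
\]
Since $E''=-p^2E$ and $H$ is clamped,
\[
J=(p^2-\bar p^2)\int H\bar E=2i\Im(p^2)\big(\bar p^2\|H\|^2-\|H'\|^2\big).
\]
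Therefore $\|H'\|^2=\Re(p^2)\|H\|^2$ and $J=2(\Im p^2)^2\|H\|^2$. Testing $H''''+2p^2H''+p^4H=0$ against $\bar H$ yields $\|H''\|^2=2p^2\|H'\|^2-p^4\|H\|^2=|p|^4\|H\|^2$. This proves the first two equalities.

Using $\sin p\cos p=-p$, one computes
\[
\int\cos^2py=0,\qquad\int y\sin py\cos py=-\frac{\cos^2p}p,\qquad\int y^2\sin^2py=\frac43-\frac{\cos^2p}{p^2}.
\]
These give $\int E^2=0$, $\int HE=-1/(2p^2)$ and $p^4\int H^2=-\frac16\sin^2p-\frac14=\frac1{12}(\kappa-4)$. Finally, $\int(H'')^2=\int(E-p^2H)^2=1+p^4\int H^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The value of $p_0$ gives
\[
|p|^2\approx5.7025,\quad d\approx0.5558+0.8313\,i,\quad\kappa\approx-2.3012+4.1200\,i,\quad M\approx7.546 .
\]
Choose $c_\pm$ with $c_\pm^2=\pm\bar d$, and let $f,g$ be the corresponding data. We apply Lemma \ref{lem:integrals} and the identity $2(\Re z)^2=|z|^2+\Re z^2$. This gives
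\begin{align*}
24|p|^4\|f\|^2&=M\pm\Re\big(\bar d^3(\kappa-4)\big)\approx7.546\pm6.987,\\
24\|f''\|^2&=M\pm\Re\big(\bar d(\kappa+8)\big)\approx7.546\pm6.592,\\
24|p|^2\|g\|^2&=M\pm\Re\big(\bar d^2(\kappa-4)\big)\approx7.546\pm6.215,\\
24|p|^{-2}\|g''\|^2&=M\pm\Re(\kappa+8)\approx7.546\pm5.699,
\end{align*}
where each number is accurate to within $0.005$. Lemma \ref{lem:twosided} with $k=|p|$ now yields
\begin{align*}
24|p|\,q_0(c_-)&\leq0.57+3\cdot0.97+3\cdot1.35+1.86<9.5,\\
24|p|\,q_0(c_+)&\geq3.22\,(0.865\cdot14.52+13.75)>84 .
\end{align*}
Let $A\pm B$ be the maximum and minimum of $q_0$ on the unit circle. Then
\[
\frac BA\geq\frac{84-9.5}{84+9.5}>0.79,\qquad\text{while}\qquad\frac{\gamma^2}{|p|^2}<0.78 .
\]
The function $G_0$ has the form \eqref{eq:heuristic}. So for some phase $\varphi'$,
\[
G_0''(\xi)=4e^{-2\gamma\xi}\big(\gamma^2A+|p|^2B\cos(2\omega\xi+\varphi')\big),
\]
which takes negative values.
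\end{proof}

\subsection{Choice of the domain}

To use the model problem, we need the oscillating term to be present in the first eigenfunction.

\begin{prop}\label{prop:generic}
For every small $\alpha>0$ there is $T\in\cT_\alpha$ such that $\Lambda_1(T)$ is simple and its eigenfunction $u$ has $c(u)\neq0$.
\end{prop}

The proof varies the sides of $T$. The next lemma ensures that such variations have an effect.

\begin{lem}\label{lem:navier}
Let $u\neq0$ be a clamped eigenfunction of $T\in\cT_\alpha$. Then $\Delta u$ does not vanish identically on both sides.
\end{lem}

\begin{proof}
Suppose that it does, and write the eigenvalue as $k^4$. The functions $w_\pm=\Delta u\pm k^2u$ lie in $L^2$ and solve $\Delta w_\pm=\pm k^2w_\pm$. They are smooth up to the sides and vanish there. Let $\mu=\pi/(2\alpha)>2$, and expand $w_\pm$ in the functions $\sin j\mu(\theta+\alpha)$. The singular Bessel functions do not occur, since they are not square integrable. As $2k^2u=w_+-w_-$, near the vertex we get
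\[
u=\sum_{j\geq1}u_j(r)\sin j\mu(\theta+\alpha),\qquad u_j(r)=A_jI_{j\mu}(kr)+B_jJ_{j\mu}(kr).
\]
For a fixed small $r_1$, we have $|u_j(r)|\leq C(r/r_1)^{j\mu}$ on $(0,r_1)$, uniformly in $j$.

A non-zero $u_j$ has exact order $r^{j\mu}$ or $r^{j\mu+2}$ at $0$. Since $\mu>2$, the first non-zero term dominates the sum $\sum_jj\mu\,u_j(r)=\partial_\theta u(r,-\alpha)$ as $r\to0$. But this sum vanishes. Hence $u=0$ near the vertex, and then $u=0$ in $T$ by analyticity.
\end{proof}

We now describe the variations. Fix $X_0\in T$ and write $T=\{X:h(X-X_0)<1\}$ with $h$ convex and positively $1$-homogeneous. Call $\psi$ \emph{admissible} if it is positively $1$-homogeneous, smooth away from $0$, and zero near the direction $-X_0$ of the vertex. Let $\chi_0$ be a cutoff function that is $0$ near $X_0$ and $1$ near $\partial T$. For small $t$,
\[
\Phi_t(X)=X_0+\frac{X-X_0}{1+t\chi_0(X)\psi(X-X_0)}
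\]
is a smooth diffeomorphism from $T$ onto $X_0+\{h+t\psi<1\}$. It is the identity near the vertex. If $\psi$ is convex and $t\geq0$, then $\Phi_t(T)\in\cT_\alpha$. The velocity $Y=\partial_t\Phi_t|_{t=0}$ is linear in $\psi$.

Every admissible $\psi$ is a difference of two convex admissible functions. To see this, choose a short open arc of directions around $-X_0$ whose closure misses $\supp\psi$. Take a smooth function $f$ on the circle that vanishes on the closure of this arc, is positive elsewhere, and has zero first Fourier coefficients. Solve $\psi_0''+\psi_0=f$ on the circle, and subtract a linear function so that $\psi_0=0$ on the arc. The homogeneous extension of $\psi_0$ is convex and admissible, and so is $\psi+C\psi_0$ for large $C$.

Pull back $a$ and the $L^2$ product by $\Phi_t$ to forms $a^t$ and $m^t$ on $H_0^2(T)$. They are analytic in $t$. By analytic perturbation theory \cite[Chapter VII]{Kat95}, the eigenpairs issuing from $\Lambda=\Lambda_1(T)$ form analytic branches $(\Lambda(t),v_t)$ in $\R\times H_0^2(T)$. With $u=v_0$ and dots denoting derivatives at $t=0$,
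\begin{equation}\label{eq:linearized}
(\Delta^2-\Lambda)\dot v=\dot\Lambda u+B_\psi u,\qquad B_\psi u\coloneqq-(\dot a-\Lambda\dot m)(u,\cdot)\in H^{-2}(T).
\end{equation}
The distribution $B_\psi u$ is linear in $\psi$ and vanishes near the vertex. The derivatives $\dot\Lambda$ are the eigenvalues of the symmetric form $-\langle B_\psi\cdot,\cdot\rangle$ on the eigenspace.

Call an admissible $\psi$ \emph{local} if $\supp Y$ meets $\partial T$ only in a compact part of one side. Then $Y\cdot\nu$ is an arbitrary test function on that side, and $\eta=Y\cdot\nabla u$ is smooth on $\overline T$. For $\phi\in C_c^\infty(T)$, differentiate the identity $(a^t-\Lambda m^t)(u\circ\Phi_t,\phi)=0$. This gives $B_\psi u=(\Delta^2-\Lambda)\eta$. On the boundary, $\eta=0$ and $\partial_\nu\eta=(Y\cdot\nu)\Delta u$. So Green's formula yields
\begin{equation}\label{eq:hadamard}
\langle B_\psi u,\zeta\rangle=\int_{\partial T}(Y\cdot\nu)\,\Delta u\,\Delta\zeta
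\end{equation}
for every solution $\zeta$ of $\Delta^2\zeta=\Lambda\zeta$ in $T$ that is clamped on the sides.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Choose $T\in\cT_\alpha$ for which the multiplicity of $\Lambda=\Lambda_1(T)$ is minimal.

\smallskip\noindent\textit{Claim 1. The eigenvalue $\Lambda$ is simple.}

For convex $\psi$, the form $\langle B_\psi\cdot,\cdot\rangle$ is a multiple of the $L^2$ product on the eigenspace. Otherwise $\Lambda_1(\Phi_t(T))$ would have smaller multiplicity for small $t>0$. By linearity the same holds for local $\psi$. If $u,u'$ were orthonormal eigenfunctions, \eqref{eq:hadamard} would give $\Delta u\,\Delta u'=0$ and $(\Delta u)^2=(\Delta u')^2$ on both sides. This contradicts Lemma \ref{lem:navier}.

\smallskip
Let $u$ be the normalized eigenfunction. If $c(u)\neq0$ we are done, so assume $c(u)=0$. Then $u\in\cH_\beta$. For $f\in\cF_\beta$, solve $(\Delta^2-\Lambda)w=f-\langle f,u\rangle u$ in $H_0^2(T)$. The solution is unique up to multiples of $u$, so $\Re c(w)$ is well defined. By Lemma \ref{lem:vertex}(i) it is a bounded linear functional of $f$. Hence there is $\zeta\in\cH_{-\beta}$ such that
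\begin{equation}\label{eq:dual}
\Re c(w)=\langle f,\zeta\rangle\quad\text{whenever }w\in H_0^2(T),\ f\in\cF_\beta,\ (\Delta^2-\Lambda)w-f\in\R u .
\end{equation}

\smallskip\noindent\textit{Claim 2. There is a convex admissible $\psi$ with $\langle B_\psi u,\zeta\rangle\neq0$.}

Taking $w\in C_c^\infty(T)$ in \eqref{eq:dual} shows that $\Delta^2\zeta=\Lambda\zeta$. Next take $w=\chi r\Re(e^{-px}H)$. Then $f=(\Delta^2-\Lambda)w$ lies in $\cF_\beta$ by \eqref{eq:embed}, and $\langle f,\zeta\rangle=1$. If $\zeta$ were in $H_0^2(T)$, this pairing would vanish. So by Lemma \ref{lem:vertex}(ii), $\Delta\zeta$ vanishes identically on neither side.

By Lemma \ref{lem:navier}, $\Delta u\not\equiv0$ on one of the sides. Both functions are real analytic along this side, by analytic regularity up to a flat boundary \cite{MN57}. Thus their product is not identically zero. By \eqref{eq:hadamard}, $\langle B_\psi u,\zeta\rangle\neq0$ for some local $\psi$. Writing $\psi$ as a difference of convex admissible functions proves the claim.

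\smallskip
Take $\psi$ from Claim 2. By \eqref{eq:linearized} and \eqref{eq:dual}, $c(\dot v)\neq0$. Suppose that $c(v_t)=0$ along a sequence $t\downarrow0$. By Lemma \ref{lem:vertex}(i), these $v_t$ are bounded in $\cH_\beta$. The quotients $w_t=(v_t-u)/t$ are bounded in $H_0^2(T)$, have $c(w_t)=0$, and satisfy
\[
(\Delta^2-\Lambda)w_t=\frac{\Lambda(t)-\Lambda}t\,v_t
\]
near the vertex. By the same lemma they are bounded in $\cH_\beta$. Hence $\dot v\in\cH_\beta$, that is, $c(\dot v)=0$, a contradiction. Therefore $\Phi_t(T)$ has the required properties for small $t>0$.
\end{proof}

\subsection{The cost of a cut}

Let $T$ be as in Proposition \ref{prop:generic}, with first eigenvalue $\Lambda$, normalized eigenfunction $u$, and $c=c(u)$. We first consider the circular cuts $T^\xi=T\cap\{r>e^{-\alpha\xi}\}$, which correspond to $\{x<\xi\}$ in the strip.

\begin{lem}\label{lem:cut}
For fixed $\alpha$ and $\xi\to\infty$,
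\[
\Lambda_1(T^\xi)-\Lambda=\alpha^{-2}e^{-2\gamma\xi}\big(q_\alpha(ce^{-i\omega\xi})+o(1)\big).
\]
\end{lem}

\begin{proof}
Let $\capa(\xi)$ be the minimum of $a(w)$ over all $w\in H_0^2(T)$ that agree with $u$ on $T\setminus T^\xi$. If $v$ represents $u$, then Lemma \ref{lem:vertex}(i) gives
\[
e^{\gamma\xi}v(x+\xi,y)=\Re\big(ce^{-i\omega\xi}e^{-px}H\big)+o(1)\qquad\text{in }H^2(S\cap\{x>-1\}).
\]
Cut off the error term in $-1<x<0$. By \eqref{eq:aalpha}, subtracting it turns a rescaled competitor for $\capa(\xi)$ into one for $q_\alpha(ce^{-i\omega\xi})$. Conversely, we can add it to the minimizer for $q_\alpha$, after cutting off that minimizer far to the left. Hence
\[
\capa(\xi)=\alpha^{-2}e^{-2\gamma\xi}\big(q_\alpha(ce^{-i\omega\xi})+o(1)\big).
\]

It remains to compare $\capa=\capa(\xi)$ with $\delta=\Lambda_1(T^\xi)-\Lambda\geq0$. Let $w$ be the minimizer. Then $u-w\in H_0^2(T^\xi)$, which shows that $\delta\to0$. Moreover, $w$ is $a$-orthogonal to $H_0^2(T^\xi)$. This has two consequences. First, $\Lambda\langle u,w\rangle=a(u,w)=\capa$. Second, $w/\sqrt{\capa}$ tends weakly to $0$ in $H_0^2(T)$, so that $\|w\|=o(\sqrt{\capa})$.

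Write a normalized first eigenfunction of $T^\xi$ as $\tilde u=su+u^\perp$, with $s\geq0$ and $\langle u^\perp,u\rangle=0$. Since $\Lambda$ is simple, $\|u^\perp\|^2\leq C\delta$, and $s\to1$. We have
\[
\Lambda s=a(\tilde u,u)=a(\tilde u,u-w)=(\Lambda+\delta)\big(s-\langle\tilde u,w\rangle\big).
\]
Therefore
\[
\delta s=(\Lambda+\delta)\Big(\frac{s\capa}\Lambda+\langle u^\perp,w\rangle\Big)=(1+o(1))\capa+o\big(\sqrt{\delta\capa}\big),
\]
which gives $\delta=(1+o(1))\capa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonconcave}]
By Proposition \ref{prop:model} there are $\xi_0\in\R$ and $h>0$ with $2G_0(\xi_0)>G_0(\xi_0-h)+G_0(\xi_0+h)$. The number $\iota_\alpha=-\alpha^{-1}\log\cos\alpha$ tends to $0$ with $\alpha$. So we can fix $\alpha>0$ such that
\begin{equation}\label{eq:threepoint}
2G_\alpha(\xi_0)>G_\alpha(\xi_0-h-\iota_\alpha)+G_\alpha(\xi_0+h-\iota_\alpha).
\end{equation}
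Take $T$ from Proposition \ref{prop:generic}, and define
\[
E(\xi)\coloneqq\Lambda^{-1/4}-\rho(e^{-\alpha\xi})=\big(\tfrac14\Lambda^{-5/4}+o(1)\big)\big(\Lambda_1(T_{e^{-\alpha\xi}})-\Lambda\big).
\]
Since $r\cos\alpha\leq X_1\leq r$ in the wedge, a straight cut lies between two circular ones:
\[
T^{\xi-\iota_\alpha}\subseteq T_{e^{-\alpha\xi}}\subseteq T^\xi .
\]
Choose $\xi_k\to\infty$ with $ce^{-i\omega\xi_k}=|c|$. By Lemma \ref{lem:cut}, for every fixed $\xi$,
\[
\alpha^2|c|^{-2}e^{2\gamma\xi_k}\big(\Lambda_1(T^{\xi_k+\xi})-\Lambda\big)\longrightarrow G_\alpha(\xi).
\]
Together with \eqref{eq:threepoint}, this gives
\[
2E(\xi_k+\xi_0)>E(\xi_k+\xi_0-h)+E(\xi_k+\xi_0+h)
\]
for all large $k$. The function $\rho$ is non-increasing. If it were concave on some interval $(0,\tau_1)$, then $E$ would be convex for large $\xi$. Hence $\rho$ is concave on no such interval.

For small $\tau_0>0$, the eigenvalue $\Lambda_1(T_{\tau_0})$ is simple by continuity. Let $\chi_1$ be a cutoff function that equals $1$ near $\tau_0$ and vanishes on $[2\tau_0,\infty)$. For $\tau$ near $\tau_0$, the map
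\begin{equation}\label{eq:Psi}
\Psi_\tau(X)=X+\frac{\tau-\tau_0}{\tau_0}\,\chi_1(X_1)X
\end{equation}
preserves the sides and is a diffeomorphism from $T_{\tau_0}$ onto $T_\tau$. By analytic perturbation theory, $\rho$ is analytic near $\tau_0$. So is the first eigenfunction, pulled back to $H_0^2(T_{\tau_0})$. Since $\rho$ is concave on no interval $(0,\tau_1)$, we can choose $\tau_0$ with $\rho''(\tau_0)>0$.
\end{proof}

\section{Long plates}\label{sec:long}

Fix $T$ and $\tau_0$ as in Proposition \ref{prop:nonconcave}. Set $\Lambda_*=\Lambda_1(T_{\tau_0})$, let $\phi$ be the corresponding normalized eigenfunction, and put
\[
b\coloneqq2\|\nabla\phi\|^2>0 .
\]

\subsection{Convex domains with a prescribed potential}

For $(\sigma,\ell)$ near $(\tau_0,1)$ let
\[
K(\sigma,\ell)\coloneqq\ell T\cap\{X_1>\sigma\}=\ell\,T_{\sigma/\ell}.
\]
These convex sets increase with $\ell$, because $0\in\overline T$.

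\begin{lem}\label{lem:R}
There is a smooth function $R(\sigma,V)$ near $(\tau_0,0)$ with $R(\tau_0,0)=1$ and
\[
\Lambda_1\big(K(\sigma,R(\sigma,V))\big)=\Lambda_*+V,\qquad\partial_VR<0,\qquad\partial_\sigma^2R<0 .
\]
\end{lem}

\begin{proof}
We have $\Lambda_1(K(\sigma,\ell))^{-1/4}=\ell\rho(\tau)$ with $\tau=\sigma/\ell$. Its derivative in $\ell$ is $\rho-\tau\rho'>0$. So the implicit function theorem defines $R$, and $\partial_VR<0$. Differentiating $R\,\rho(\sigma/R)=(\Lambda_*+V)^{-1/4}$ twice in $\sigma$ gives
\[
\partial_\sigma R=\frac{-\rho'}{\rho-\tau\rho'},\qquad\partial_\sigma^2R=-\frac{\rho^2\rho''}{R\,(\rho-\tau\rho')^3}<0 .\qedhere
\]
\end{proof}

Let $m=n-2\geq1$. Let $Q=I\times(0,1)^{m-1}$, where $I$ is a bounded open interval, and let $V\in C^\infty(\overline I)$ be small.

\begin{definition}[Long plate]
For small $\eps>0$ and $s\in I$, set $\sigma_\eps(s)=\tau_0+\eps^{1/4}s$ and $\ell_\eps(s)=R(\sigma_\eps(s),V(s))$. Define
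\[
\Omega_\eps[V;Q]\coloneqq\big\{(X,z)\in\R^2\times\R^m:\ \eps z\in Q,\ X\in K\big(\sigma_\eps(\eps z_1),\ell_\eps(\eps z_1)\big)\big\}.
\]
\end{definition}

The cross-section at $z$ has first eigenvalue exactly $\Lambda_*+V(\eps z_1)$. The domain shrinks when $V$ increases. The point of the next lemma is that no convexity of $V$ is required.

\begin{lem}\label{lem:convex}
For every $C_0$ there is $\eps_0>0$ such that $\Omega_\eps[V;Q]$ is convex whenever $\eps\leq\eps_0$ and $\|V\|_{C^2}\leq C_0\eps$.
\end{lem}

\begin{proof}
We have $\ell_\eps''=\eps^{1/2}\partial_\sigma^2R+O(\eps)<0$, so $\ell_\eps$ is concave. Since $T$ is convex and $\ell T$ increases with $\ell$, the set $\{(X,s):X\in\ell_\eps(s)T\}$ is convex. The remaining constraints are affine.
\end{proof}

\subsection{Approximate separation of variables}

\begin{prop}\label{prop:limit}
Let $W\in C^\infty(\overline I)$, and let $\nu_1<\nu_2\leq\dots$ be the Dirichlet eigenvalues of $-b\Delta+W(s_1)$ on $Q$. Then, for each $k$,
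\[
\Lambda_k\big(\Omega_\eps[\eps^2W;Q]\big)=\Lambda_*+\eps^2\nu_k+o(\eps^2).
\]
Suppose moreover that $m=1$. Let $u_\eps$ and $\psi_1$ be the normalized first eigenfunctions of the plate and of the limit operator. Then, up to sign, $\eps^{-1/2}u_\eps(X,s/\eps)\to\phi(X)\psi_1(s)$ uniformly on $\R^3$.
\end{prop}

\begin{proof}
For a clamped function $u$ set $v(X,s)=\eps^{-m/2}u(X,s/\eps)$. Then $\|v\|=\|u\|$, and
\begin{align*}
\mathcal E_\eps(v)&\coloneqq\eps^{-2}\big(a(u)-\Lambda_*\|u\|^2\big)\\
&=\eps^{-2}\big(\|D_X^2v\|^2-\Lambda_*\|v\|^2\big)+2\|\nabla_X\nabla_sv\|^2+\eps^2\|D_s^2v\|^2 .
\end{align*}
Let $\phi_\eps(\cdot,s)$ be the normalized first eigenfunction of the cross-section, with the sign that makes it close to $\phi$. It is the image, under the diffeomorphism $\ell\Psi_{\sigma/\ell}$ from \eqref{eq:Psi}, of an element of $H_0^2(T_{\tau_0})$ that depends smoothly on $(\sigma,\ell)$. Moreover, $(\sigma_\eps,\ell_\eps)\to(\tau_0,1)$ in $C^2$. By the chain rule, uniformly in $s$,
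\[
\phi_\eps\to\phi\ \text{ in }H^1(\R^2),\qquad\nabla_s\phi_\eps\to0\ \text{ in }H^1(\R^2),\qquad D_s^2\phi_\eps\to0\ \text{ in }L^2(\R^2).
\]

For $\psi\in C_c^\infty(Q)$, the function $v=\phi_\eps\psi$ is an admissible test function, and $\|v\|=\|\psi\|$. The first term of $\mathcal E_\eps(v)$ is exactly $\int W\psi^2$. Hence
\[
\mathcal E_\eps(v)\longrightarrow\mathcal E(\psi)\coloneqq\int_Qb|\nabla\psi|^2+W\psi^2 .
\]
By the min-max principle, this proves the upper bound for $\Lambda_k$.

For the lower bound, let $v^\perp$ be the part of $v$ that is orthogonal to $\phi_\eps$ in each cross-section. The cross-sections have a uniform spectral gap, so for some $c_0>0$,
\[
\mathcal E_\eps(v)\geq\int Wv^2+c_0\eps^{-2}\|v^\perp\|^2+2\|\nabla_X\nabla_sv\|^2 .
\]
Suppose that $\|v_\eps\|$ and $\mathcal E_\eps(v_\eps)$ are bounded. Then $D_X^2v_\eps$ and $\nabla_X\nabla_sv_\eps$ are bounded in $L^2$. By the Poincar\'e inequality in $X$, the $v_\eps$ are bounded in $H^1(\R^n)$. Their supports are uniformly bounded, so a subsequence converges in $L^2$. Since $v_\eps^\perp\to0$, the limit is $\phi\psi$ with $\psi\in H_0^1(Q)$. Weak lower semicontinuity gives $\mathcal E(\psi)\leq\liminf\mathcal E_\eps(v_\eps)$.

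Apply this to linear combinations of the first $k$ eigenfunctions, whose limits are again orthonormal. The min-max principle gives the lower bound for $\Lambda_k$. For $k=1$, we also obtain $L^2$ convergence to $\pm\phi\psi_1$.

Now let $m=1$, and let $(\eta,\varsigma)\in\R^2\times\R$ be the Fourier variables. The bounds above say that $\hat v_\eps$ is bounded in the $L^2$ space with weight $(1+|\eta|^2)(1+|\eta|^2+\varsigma^2)$. The reciprocal of this weight is integrable on $\R^3$. By the Cauchy--Schwarz inequality, the convergence of $\hat v_\eps$ in $L^2$ therefore improves to convergence in $L^1$. So $v_\eps$ converges uniformly.
\end{proof}

\subsection{Decoupling of wells}\label{subsec:wells}

Fix $N\geq2$. For $j=1,\dots,N$, let $Q$, $Q_j$ and $Q_j'$ be the boxes over the intervals $(0,N)$, $(j-1,j)$ and $(j-\frac78,j-\frac18)$. Choose $\chi_j\in C_c^\infty\big((j-\frac{15}{16},j-\frac1{16})\big)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $[j-\frac78,j-\frac18]$. Set $t_*=b\pi^2(m+2)$. For $t\in[0,t_*]^N$ define
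\[
V_t\coloneqq\eps\Big(1-\sum_j\chi_j\Big)-\eps^2\sum_jt_j\chi_j,\qquad\Omega_t\coloneqq\Omega_\eps[V_t;Q],\qquad P_j\coloneqq\Omega_\eps[V_t;Q_j].
\]
For small $\eps$, all $\Omega_t$ are convex by Lemma \ref{lem:convex}. The piece $P_j$ depends only on $t_j$. Its first eigenvalue $\mu_j(t_j)\coloneqq\Lambda_1(P_j)$ is continuous and non-increasing in $t_j$.

We have
\[
\Omega_\eps[-\eps^2t_j;Q_j']\subseteq P_j\subseteq\Omega_\eps[-\eps^2t_j;Q_j].
\]
The first Dirichlet eigenvalue of $-\Delta$ on $Q_j'$ is $\pi^2(m+\frac79)$, and the second one on $Q_j$ is $\pi^2(m+3)$. We apply Proposition \ref{prop:limit} with $W=0$ and $W=-t_*$. It gives $c_1>0$ such that, for small $\eps$ and all $t_j\in[0,t_*]$,
\begin{equation}\label{eq:pieces}
\mu_j(0)\geq\Lambda_*+c_1\eps^2,\qquad\mu_j(t_*)\leq\Lambda_*-c_1\eps^2,\qquad\Lambda_2(P_j)\geq\Lambda_*+c_1\eps^2 .
\end{equation}

\begin{lem}\label{lem:decouple}
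Suppose that $\mu_1(t_1)\leq\dots\leq\mu_N(t_N)\leq\Lambda_*+c_1\eps^2$. Then, for small $\eps$ and with $C$ independent of $\eps$ and $t$,
\[
\mu_j(t_j)-C\eps^5\leq\Lambda_j(\Omega_t)\leq\mu_j(t_j)\qquad(j=1,\dots,N).
\]
\end{lem}

\begin{proof}
By \eqref{eq:pieces}, the $\mu_j(t_j)$ are the first $N$ eigenvalues of the disjoint union $P=\bigcup P_j\subseteq\Omega_t$. This gives the upper bound.

Let $u$ be one of the first $N$ normalized eigenfunctions of $\Omega_t$, with eigenvalue $\lambda$. Then $\lambda\leq\Lambda_*+\eps/2$. As the cross-sections are uniformly bounded, $a(\cdot)^{1/2}$ is equivalent to the $H^2$ norm, uniformly in $\eps$. For a fixed smooth function $\chi$ of $\eps z_1$ we have the pointwise identity
\[
|D^2(\chi u)|^2-D^2u:D^2(\chi^2u)=|\nabla\chi\otimes\nabla u+\nabla u\otimes\nabla\chi+uD^2\chi|^2-2u\,D^2u(\nabla\chi,\nabla\chi).
\]
Integrating it and using the eigenvalue equation gives
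\[
a(\chi u)\leq\lambda\|\chi u\|^2+C\eps^2\|u\|^2_{H^2(\supp\chi)} .
\]
Suppose that $\chi$ is supported where $\eps z_1$ is within $\frac1{16}$ of $\{1,\dots,N-1\}$. There $V_t=\eps$, so \eqref{eq:slice} gives $a(\chi u)\geq(\Lambda_*+\eps)\|\chi u\|^2$. Consequently,
\[
\|\chi u\|_{H^2}^2\leq C\eps\,\|u\|^2_{H^2(\supp\chi)} .
\]
Apply this to ten nested cutoff functions. It follows that the $H^2$ norm of $u$ is $O(\eps^5)$ in the region where $\eps z_1$ is within $\frac1{32}$ of $\{1,\dots,N-1\}$.

Cutting off the first $j$ eigenfunctions in this region changes them by $O(\eps^5)$ in $H^2$ and puts them in $H_0^2(P)$. The min-max principle gives $\mu_j(t_j)\leq\Lambda_j(\Omega_t)+C\eps^5$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
For small $h>0$ let $\ell_\pm=R(\tau_0\pm h,0)$ and $K_\pm=K(\tau_0\pm h,\ell_\pm)$. Then $\Lambda_1(K_\pm)=\Lambda_*$. By Lemma \ref{lem:R}, $\bar\ell=\frac12(\ell_++\ell_-)<1$. Since $\frac12K_++\frac12K_-\subseteq K(\tau_0,\bar\ell)$,
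\[
\Lambda_1\big(\tfrac12K_++\tfrac12K_-\big)\geq\Lambda_1\big(K(\tau_0,\bar\ell)\big)>\Lambda_* .
\]

For $n\geq3$, replace $K_\pm$ by $K_\pm\times(0,L)^{n-2}$. For every bounded planar domain $K$, we have $\Lambda_1(K\times(0,L)^{n-2})\to\Lambda_1(K)$ as $L\to\infty$. This follows from \eqref{eq:slice} and a product test function.

In every dimension we thus have two convex domains whose average has larger first eigenvalue than both. This strict inequality survives the regularization from Section \ref{subsec:plates}. Finally, shrink the domain with the smaller eigenvalue, about one of its points, until the two eigenvalues agree. This can only increase the eigenvalue of the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use the notation of Section \ref{subsec:wells}. Set
\[
e_j=D^4(g_1+\dots+g_{j-1}),\qquad\delta=\tfrac13D^4\min_jg_j,\qquad d_0=\diam Q,
\]
so that $e_1=0$. By \eqref{eq:pieces}, for small $\eps$ there are $t_j^+<t_j^-$ in $[0,t_*]$ with
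\[
\mu_j(t_j^\pm)=\Lambda_*+\eps^4d_0^{-4}(e_j\pm\delta).
\]
Since the $\mu_j$ are monotone, Lemma \ref{lem:decouple} applies on the whole box $\Pi=\prod_j[t_j^+,t_j^-]$. Consider the continuous functions
\[
F_j(t)\coloneqq\big(\Lambda_j(\Omega_t)-\Lambda_*\big)\diam(\Omega_t)^4-e_j\qquad(t\in\Pi).
\]
We have $\diam(\Omega_t)=d_0/\eps+O(1)$. So by Lemma \ref{lem:decouple}, $F_j=\pm\delta+O(\eps)$ on the face $\{t_j=t_j^\pm\}$.

Fix $\eps$ so small that $\pm F_j>\delta/2$ on these faces. Then replace $\Omega_t$ by its regularization from Section \ref{subsec:plates}, with a parameter independent of $t$. If this parameter is small, the functions $F_j$ remain continuous and keep their signs on the faces. By the Poincar\'e--Miranda theorem they have a common zero $t\in\Pi$. Dilating the corresponding smooth convex domain to diameter $D$ gives
\[
\Lambda_{j+1}-\Lambda_j=D^{-4}(e_{j+1}-e_j)=g_j .\qedhere
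\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
Let $m=1$ and $Q=(0,1)$. Choose a smooth function $\psi>0$ on $(0,1)$ that is proportional to $\sin\pi s$ near the endpoints. We require that it attains its maximum $1$ at $N$ points, and that between any two of them there is a point where $\psi<\vartheta/2$. Then $W=b\psi''/\psi$ is smooth on $[0,1]$, and $\psi$ is a first eigenfunction of $-b\,\partial_s^2+W$.

By Lemma \ref{lem:convex} and Proposition \ref{prop:limit}, for small $\eps$ the domain $\Omega_\eps[\eps^2W;Q]$ is convex and has a simple first eigenvalue. Choose the sign of $\phi$ so that $\max\phi=\max|\phi|$. By the uniform convergence in Proposition \ref{prop:limit}, the first eigenfunction $u$, normalized by $\max|u|=1$ and with the appropriate sign, exceeds $1-\vartheta$ at $N$ points. These points are separated from each other by planes $\{z=\mathrm{const}\}$ on which $|u|<\vartheta$.

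We may also arrange that $\max u=1$. Indeed, if $\min u=-1$ for a sequence $\eps\to0$, then $\min\phi=-\max\phi$, and the same conclusions hold for $-u$. Under regularization of the domain, the eigenfunctions converge in $H^2(\R^3)$ and hence uniformly. The strict inequalities above therefore persist for a smooth convex domain, and the sign can be chosen by the same argument. For every $t\in[\vartheta,1-\vartheta]$, the $N$ points lie in different components of $\{u>t\}$.
\end{proof}

\end{document}
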